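\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\offset}{\mathrm{offset}}
\newcommand{\inset}{\mathrm{inset}}
\newcommand{\YES}{{\small\textsf{YES}}}
\newcommand{\NO}{{\small\textsf{NO}}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title{Deconstructing Approximate Offsets by Deleting Trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{offset-deconstruction problem} asks whether a polygonal shape
with $n$ vertices lies within Hausdorff distance $\eps$ of the $r$-offset
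of some polygonal shape. Berberich, Halperin, Kerber and Pogalnikova showed
how to decide this, and how to find such a shape, in $O(n\log n)$ time on a
real RAM. We give a simpler proof. Its central step turns a region with
concave circular arcs into a polygonal region with the same offset.
Instead of rerouting the arcs one by one, we take the trapezoidal
decomposition and delete every trapezoid that has a curved side. A
nearest-point argument of a few lines shows that the offset is unchanged,
and the linear size of the result is evident.
\end{abstract}

\section{Introduction}

Placing a disk of radius $r$ at every point of a planar shape produces its
\emph{$r$-offset}. Offsets are often stored only as polygonal
approximations, and one may later wish to recover a shape that explains the
stored data. Motivated by wood cutting and by digital pens, Berberich,
Halperin, Kerber and Pogalnikova~\cite{bhkp} posed two problems for a
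bounded polygonal shape $Q$ with $n$ vertices and parameters $r,\eps>0$:

\begin{description}
\item[Problem 1: the decision problem.] Is the $r$-offset of some polygonal
shape $P$ at Hausdorff distance at most $\eps$ from $Q$?
\item[Problem 2: finding a solution.] If so, construct such a $P$, called a
\emph{solution}.
\end{description}

Their main result is that both problems can be solved exactly in
$O(n\log n)$ time in the real-RAM model, even if $Q$ has holes or several
components. The algorithm performs three offset operations in a row. The
difficulty is that the second and the third are applied to regions with
concave circular arcs, whereas a solution has to be polygonal. It is
overcome by showing that such a region contains a polygonal region with the
same offset~\cite[Theorem~5]{bhkp}.\footnote{Numbers of statements, and our
comments on proofs, refer to the arXiv version of~\cite{bhkp}.}

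The proof in~\cite{bhkp}, the only one we are aware of, treats one arc at a
time. The arc is replaced by a polyline that stays in a cap bounded by two
tangents and avoids the rest of the current boundary. Three cases, defined
with the help of a second, extended cap, show that the offset survives this
step. The running time further requires polylines with $O(n)$ vertices in
total; for this, a trapezoidal decomposition is invoked without further
details.

\myparagraph{Contributions}
We reprove both the structural statement (Theorem~\ref{thm:straight}) and
the main result (Theorem~\ref{thm:main}), with no assumption of general
position. Our point is that the arcs need not be replaced by anything.
\emph{Every} closed subset that keeps the vertices and straight edges, and
leaves no point of the region farther away than the radius of the arcs, has
the right offset (Lemma~\ref{lem:nearest}). We may therefore simply throw
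away the curved trapezoids. There are no caps, no polylines to route and no
induction over the arcs, and one construction gives existence, size and
running time together.

The decision algorithm, Proposition~\ref{prop:solution} and the idea of
using a trapezoidal decomposition are due to~\cite{bhkp}, and we rely on
the same standard subroutines. Our lemma uses the classical fact that a
point whose nearest boundary point lies inside a concave arc cannot be
beyond the center of curvature. This fact is familiar from Voronoi diagrams
of curves~\cite{acv,yap}, and a bisector argument plays a similar role
in~\cite{bhkp}. What we add is the criterion of Lemma~\ref{lem:nearest} and
the construction by deletion.

\myparagraph{Organization}
Section~\ref{sec:decision} contains the whole proof.
Section~\ref{sec:thin} describes an optional post-processing of the
solution, and Section~\ref{sec:open} closes with open problems.

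\section{The Decision Algorithm}
\label{sec:decision}

Let $D_t(c)$ be the closed disk of radius $t$ around $c$, and let $d(y,X)$
be the Euclidean distance from a point $y$ to a set $X$, with
$d(y,\emptyset)=\infty$. For closed $X\subseteq\R^2$, put
\[
\offset(X,t):=\{y\mid d(y,X)\le t\},\qquad
\inset(X,t):=\{y\mid D_t(y)\subseteq X\}.
\]
Two closed sets have Hausdorff distance at most $\eps$ exactly if each lies
in the $\eps$-offset of the other.

A \emph{region} is a closed set whose boundary is a finite plane graph with
line segments and circular arcs as edges. It is \emph{polygonal} if there
are no arcs. We store a region as this graph, with each face marked as
inside or outside. Its \emph{size} is the number of vertices and edges,
which by planarity is linear in the number of vertices for all regions
below. Regions may have parts of dimension one or zero. The problem itself
calls for this: if $Q$ is a square of side $2$, $\eps=1$ and $r=2$, the
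center of $Q$ is the only solution.

\myparagraph{Decision algorithm}
Fix a non-empty bounded polygonal region $Q$ with $n$ vertices. If
$r\le\eps$, then $Q$ itself is a solution, so let $r>\eps$.

\begin{algorithm}[H]
\caption{\textsc{Decide}$(Q,r,\eps)$, from~\cite{bhkp}}
\label{alg:decide}
\begin{compactenum}[(1)]
\item $Q_\eps\gets\offset(Q,\eps)$
\item $\Pi\gets\inset(Q_\eps,r)$
\item $Q'\gets\offset(\Pi,r+\eps)$
\item answer \YES\ if $Q\subseteq Q'$, and \NO\ otherwise
\end{compactenum}
\end{algorithm}

\begin{proposition}\label{prop:solution}
A polygonal region $P$ is a solution exactly if $P\subseteq\Pi$ and
$Q\subseteq\offset(P,r+\eps)$.
\end{proposition}
\begin{proof}
The first inclusion says that $\offset(P,r)$ lies in the $\eps$-offset of
$Q$. The second says that $Q$ lies in the $\eps$-offset of $\offset(P,r)$.
\end{proof}

\myparagraph{The shape of offsets and insets}
We use the terminology of~\cite{bhkp} for the intermediate regions.

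\begin{definition}
An arc on the boundary of a region $X$ is a \emph{bulge} if, near each
inner point of the arc, $X$ coincides with the closed disk bounded by the
arc's circle. It is a \emph{dent} if $X$ coincides there with the closed
exterior of that circle. The region is \emph{bulged} (\emph{indented})
\emph{with radius $\rho$} if all its arcs are bulges (dents) of
radius~$\rho$.
\end{definition}

We need two standard tools.

\begin{description}
\item[(A) Offsets of polygonal regions~\cite{held,yap}.]
Let $P$ be a \emph{polygonal} region of size $m$, and $t>0$. Then
$\offset(P,t)$ is bulged and $\{y\mid d(y,P)\ge t\}$ is indented, both with
radius $t$. Both have size $O(m)$ and can be computed in $O(m\log m)$ time.
(They are read off the Voronoi diagram of the vertices and open edges of
$P$. Within a Voronoi cell and outside $P$, the distance to $P$ is the
distance to one point or to one line.)

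\item[(B) Trapezoidal decomposition~\cite{bcko,fhw}.]
Let $X$ be a bounded region of size $m$ whose arcs are \emph{monotone},
that is, meet each vertical line at most once. From every vertex, extend
vertical \emph{walls} up and down through the interior of $X$ until they
hit the boundary. This turns $X$ into a cell complex of size $O(m)$, which
a plane sweep finds in $O(m\log m)$ time. Each two-dimensional cell is a
\emph{trapezoid} $\{(u,v)\mid a<u<b,\ g(u)<v<f(u)\}$, whose top $f$ and
bottom $g$ each lie on one edge of~$X$.
\end{description}

The following lemma tells us how little of an indented region we have to
keep.

\begin{lemma}\label{lem:nearest}
Let $X$ be an indented region with radius $\rho$ whose dents have length at
most $\rho$. Let $P\subseteq X$ be a closed set that contains the vertices
and the straight edges of $X$ and satisfies $X\subseteq\offset(P,\rho)$.
Then $d(y,P)\le\max\{\rho,\,d(y,X)\}$ for all $y\in\R^2$.
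\end{lemma}
\begin{proof}
For $y\in X$ this is assumed. Let $y\notin X$, and let $x\in\partial X$ be
a point of $X$ nearest to $y$. If $x\in P$, we are done. Otherwise, $x$ is
an inner point of a dent, say with center $c$. Since $x$ locally minimizes
the distance to $y$ along the circle, $y$ lies on the ray from $c$ through
$x$. It does not lie beyond $x$, because the points just beyond $x$ belong
to $X$ and would be nearer. So $y$ lies on the segment $cx$. For an
endpoint $p\in P$ of the dent, the disk $D_\rho(p)$ contains $c$ and $x$,
and hence $y$.
\end{proof}

For bounded $X$, the vertices and straight edges together with finitely
many sample points already satisfy the hypotheses. Tool~(B) serves only to
make the size linear and the construction fast.

\begin{theorem}[cf.~{\cite[Theorems~5 and~7]{bhkp}}]\label{thm:straight}
Given an indented region $X$ with radius $\rho$ and size $m$, one can
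compute in $O(m\log m)$ time a polygonal region $X_L\subseteq X$ of size
$O(m)$ such that
\begin{equation}\label{eq:dist}
d(y,X)\le d(y,X_L)\le\max\{\rho,\,d(y,X)\}\qquad\text{for all }y\in\R^2.
\end{equation}
Consequently, $\offset(X,t)=\offset(X_L,t)$ for every $t\ge\rho$. This
offset is bulged with radius $t$, has size $O(m)$, and can be computed in
$O(m\log m)$ time.
\end{theorem}
\begin{proof}
Cut each dent where the direction from its center is a multiple of
$45^\circ$. The dents are now monotone and shorter than $\rho$. Apply~(B)
to $X$. (If $X$ is unbounded, do so inside a box with $\partial X$ in its
interior, and leave the outside of the box untouched.) \emph{Delete the
curved edges of the decomposition and the trapezoids that they bound}, both
taken as open cells. The remainder $X_L$ is a subcomplex with straight
edges only, hence a polygonal region of size $O(m)$. It contains all
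vertices and straight edges of~$X$.

A point on a dent is within $\rho/2$ of an endpoint of that dent, and thus
of $X_L$. A deleted trapezoid has width at most $\rho$, since its top or
bottom lies on a dent. Each of its points is therefore within horizontal
distance $\rho/2$ of a point on the trapezoid's boundary, which lies in
$X_L$ or on a dent. Hence $X\subseteq\offset(X_L,\rho)$, and
Lemma~\ref{lem:nearest} yields~\eqref{eq:dist}. The remaining claims follow
from~\eqref{eq:dist} and from~(A), applied to $X_L$.
\end{proof}

Two applications of this theorem give the main result of~\cite{bhkp}.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:decide} answers \YES\ if and only if a solution exists.
It can be carried out in $O(n\log n)$ time on a real RAM, including the
construction of a solution of size $O(n)$ if there is one.
\end{theorem}
\begin{proof}
\emph{Step (1).} By~(A), we obtain $Q_\eps$, a bulged region with radius
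$\eps$. Let $F$ be the closure of its complement. As $Q_\eps$ is a union of
disks, $F$ has the same boundary, with inside and outside exchanged. So $F$
is indented with radius $\eps$.

\emph{Step (2).} The disk $D_r(y)$ lies in the closed set $Q_\eps$ exactly
if $d(y,F)\ge r$. Since $r>\eps$, inequality~\eqref{eq:dist} for $F$ gives
$\Pi=\{y\mid d(y,F_L)\ge r\}$. By~(A), we obtain $\Pi$, an indented region
with radius $r$.

\emph{Step (3).} Theorem~\ref{thm:straight} provides a polygonal region
$\Pi_L\subseteq\Pi$, together with $Q'=\offset(\Pi_L,r+\eps)$. All regions
so far have size $O(n)$ and are found in $O(n\log n)$ time.

\emph{Step (4).} By Proposition~\ref{prop:solution}, $\Pi_L$ is a solution
if $Q\subseteq Q'$. Conversely, any solution $P$ lies in $\Pi$ and gives
$Q\subseteq\offset(P,r+\eps)\subseteq Q'$. To test the inclusion, cut the
arcs of $Q'$ into monotone pieces and overlay the two boundaries by a plane
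sweep~\cite{bo}. Suppose that an edge $e$ of $Q$ and an edge of $Q'$ not
collinear with $e$ meet in an inner point of both. Near this point, $Q'$ is
a disk or a half-plane, so $e$ leaves $Q'$, and we stop with \NO. All
events before such a stop occur at the $O(n)$ vertices of $Q$ and $Q'$, so
the sweep takes $O(n\log n)$ time. If it runs to the end, the overlay has
size $O(n)$, and we check that each of its cells in $Q$ is also in $Q'$.
\end{proof}

\section{Avoiding Thin Parts}
\label{sec:thin}

Deleting trapezoids can leave bare segments and points behind. If these are
unwanted, one can put back a piece of each deleted trapezoid, because every
set between $X_L$ and $X$ also satisfies~\eqref{eq:dist}.
Section~\ref{sec:decision} does not depend on this.

Let $X$ be indented, with its dents cut as above. Call $X$ \emph{generic}
if it is the closure of its interior, no two edges leave a vertex in the
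same direction, and no vertical segment in $X$ joins two vertices.

\begin{proposition}
In $O(m)$ further time, $X_L$ can be enlarged to a polygonal region
$P\subseteq X$ of size $O(m)$ whose isolated points are all isolated in
$X$. If $X$ is generic, $P$ is the closure of its interior.
\end{proposition}
\begin{proof}
The top $f$ of a trapezoid $T$ is convex on $[a,b]$, and its bottom $g$ is
concave. Let $s$ minimize $f-g$. Neither tangent at $s$ is vertical, since
$f-g$ decreases when we move inward from an end with a vertical tangent. By
minimality, the tangent of $f$ at $s$ exceeds that of $g$ by at least
$f(s)-g(s)\ge0$ throughout $[a,b]$. Replace $f$ by the maximum, and $g$ by
the minimum, of its non-vertical tangents at $a$, $s$ and $b$. The closed
polygon $T'$ between the new graphs has constant size, lies in the closure
of $T$, and connects the two vertical sides of $T$. It contains the top or
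bottom of $T$ if that is straight. It also contains each vertical side at
which $f$ and $g$ have no vertical tangent, in particular each side that is
a single point. Let $P$ be the union of $X_L$ and all $T'$.

A non-isolated vertex of $X$ lies on a straight edge or a wall, or is a
one-point side of a trapezoid. So it is not isolated in $P$. Now let $X$ be
generic. The two tangents at $s$ are then distinct, so each $T'$ is the
closure of its interior. These polygons cover the straight edges of $X$ and
the one-point sides. They also cover each wall: otherwise both adjacent
trapezoids would have a vertical tangent at the vertex that emits the wall,
and two edges would leave this vertex in the direction of the wall.
\end{proof}

\section{Open Problems}
\label{sec:open}

We have shown that a solution, if there is one, is obtained from $\Pi$ by
deleting its curved trapezoids. Our argument does not settle the following
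two questions from~\cite{bhkp}.
\begin{inparaenum}[(i)]
\item Can a solution with nearly the fewest vertices be found efficiently
for non-convex $Q$? Lemma~\ref{lem:nearest} leaves much freedom in choosing
a solution, and we have made no attempt to exploit it.
\item What happens in three dimensions? There, the boundary patches of an
inset can meet in curved edges, which can contain the nearest points of
distant points, so Lemma~\ref{lem:nearest} does not carry over directly.
\end{inparaenum}

\end{document}
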